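\documentclass[a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\O}{\mathcal{O}}
\newcommand{\eps}{\epsilon}
\newcommand{\ed}{\mathrm{ed}}
\newcommand{\ned}{\mathrm{ned}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\rate}{\mathrm{rate}}
\newcommand{\price}{\mathrm{price}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\bt}{\mathrm{bot}}
\newcommand{\north}{\mathrm{north}}
\newcommand{\east}{\mathrm{east}}
\newcommand{\NEXP}{\mathsf{NEXP}}

\title{Approximate intersection of context-free languages\\ and Post's correspondence problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
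We ask how close two context-free languages come to having a word in common. Closeness is measured by their normalized edit distance: the infimum, over all alignments of a word of the first language with a word of the second, of the fraction of positions that are edited.

This number can be computed when one of the languages is regular. For two context-free languages, emptiness of the intersection is undecidable, and to our knowledge it was open whether the distance can even be approximated.

We prove that it can be approximated to any additive error $\eps$, and that the same holds for its asymptotic variant, which ignores short words. For Post's correspondence problem, and more generally for rational relations, we give a polynomial-time approximation scheme. Hence, for fixed $\eps$, solvable instances of Post's problem can be distinguished in polynomial time from instances in which every sequence of dominoes needs more than an $\eps$-fraction of edits. We complement the algorithms by lower bounds. It is undecidable whether the distance is zero, approximation is $\NEXP$-complete when $\eps$ is given in binary, and for indexed languages no nontrivial approximation is computable.
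\end{abstract}

\section{Introduction}

Many questions about recursive programs and about syntax amount to asking whether two context-free languages $K$ and $L$ are disjoint. For example, $K$ may describe the strings that a program can emit, and $L$ the strings that it must avoid. If strings can be corrupted, one also wants to know by what margin the languages are disjoint. In this paper the margin is the \emph{normalized edit distance} $\ned(K,L)$. It is the infimum, over $u\in K$ and $v\in L$, of the fraction of edited positions in an alignment of $u$ with $v$. This normalization is due to Marzal and Vidal~\cite{MV93}.

The exact question is one of the classical undecidable problems. Post~\cite{Post46} proved that no algorithm decides, for two morphisms $g$ and $h$, whether $g(w)=h(w)$ for some nonempty word $w$. Bar-Hillel, Perles and Shamir~\cite{BPS61} deduced that disjointness of context-free languages is undecidable. As Mohri~\cite{Mohri03} observed, the minimum \emph{number} of edits between two context-free languages is therefore not computable. These arguments do not rule out approximating the minimum \emph{fraction} of edits, since one wrong symbol already spoils the encoding of a long computation. To rule it out, one would need encodings that tolerate a constant rate of errors, in the spirit of probabilistically checkable proofs.

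The known algorithms need a finite automaton on at least one side. The minimum number of edits is computable for two regular languages~\cite{Mohri03}, and for a regular and a context-free language~\cite{HKS13}. Filiot et al.~\cite{FMRST20} studied such infima, including average costs, as a measure of robustness for finite-state specifications. Fisman, Grogin and Weiss~\cite{FGW23} compute a normalized edit distance between regular $\omega$-languages in polynomial time. If one of $K,L$ is regular and the other is context-free, the alignments themselves form a context-free language, and $\ned(K,L)$ can be read off its Parikh image. This method fails for two context-free languages.

\subsection{Our results}

We settle the approximability of $\ned(K,L)$ for arbitrary context-free grammars. We also treat the asymptotic distance $\ned_\infty(K,L)$, which is the lower limit of the fraction of edits as the words grow. All errors below are additive.

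\smallskip
\noindent
\textbf{Context-free languages.} For every $\eps>0$, some alignment of length $\O(1/\eps^2)$ is optimal up to $\eps$, and the hidden constant is singly exponential in the size of the grammars (Theorem~\ref{thm:witness}). Thus $\ned(K,L)$ can be computed to any precision. In contrast, the length of a shortest word in $K\cap L$ has no computable bound. The asymptotic distance can be computed to any precision as well (Theorem~\ref{thm:asymptotic}).

\smallskip
\noindent
\textbf{Post's correspondence problem.} For an instance $(g,h)$ of size $m$, the infimum of the normalized edit distance between $g(w)$ and $h(w)$ can be approximated to within $\eps$ in time $m^{\O(1/\eps)}$. The algorithm works for every nondeterministic finite transducer (Theorem~\ref{thm:ptas}).

\smallskip
\noindent
\textbf{Limits of approximation.} The exponent in the bound $\O(1/\eps^2)$ is optimal (Theorem~\ref{thm:length}). Whether the distance is zero is undecidable, and the approximation problem for grammars is $\NEXP$-complete (Theorem~\ref{thm:hard}). The distance between an indexed language and a fixed regular language cannot be approximated with any error below $1/2$ (Theorem~\ref{thm:indexed}).

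\smallskip
The proofs for grammars view an alignment and its two parse trees as one planar graph. We cut this graph into small parts, and show that \emph{any} selection of parts can be completed to a new alignment between $K$ and $L$ at a constant cost per cut edge. A single well-chosen part gives a short witness. For the asymptotic distance we need a part that can be repeated in both grammars at once, and we find one with Ramsey's theorem.

\subsection{Related work}

Another line of work asks how far the \emph{worst} word of $K$ is from $L$. Benedikt, Puppis and Riveros~\cite{BPR14} compute the per-character version for regular languages. Chatterjee et al.~\cite{CHIO17} study the unnormalized version for pushdown automata, where it is undecidable if the target is a pushdown automaton. Fisman and Meirom~\cite{FM26} treat an asymptotic Hausdorff distance for regular and for bounded context-free languages. Their paper also surveys similarity measures, including ours under the name $\mathbb{I}_{\ned}$. The closest positive result for unrestricted grammars that we know is due to Fischer, Magniez and de Rougemont~\cite{FMR10}, who decide approximate equivalence for the edit distance \emph{with moves}. That distance depends, approximately, only on the frequencies of short factors. The ordinary edit distance has no such description.

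Several of our ingredients are known. Repairing a word at constant cost per cut is central to the property tester for regular languages of Alon et al.~\cite{AKNS00}; see~\cite{MR07} for trees. Approximation through planar separators goes back to Lipton and Tarjan~\cite{LT80}. Li~\cite{Li88} applied planar separators to computations with two stacks in order to simulate them on one tape. Our scheme for transducers uses Baker's shifting technique~\cite{Baker94}, with a layering like that of Heath and Rosenberg~\cite{HR92} for graphs with a one-queue layout.

\section{Normalized edit distance}\label{sec:def}

The alphabet $\Sigma$ is finite and is part of the input. We write $\lambda$ for the empty word. A \emph{column} is a pair $(a,b)\in(\Sigma\cup\{\lambda\})^2$ other than $(\lambda,\lambda)$. It is a \emph{match} if $a=b$, and an \emph{indel} if $a=\lambda$ or $b=\lambda$. The \emph{cost} of a sequence of columns is the number of columns that are not matches.

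An \emph{alignment} is a nonempty sequence $\alpha=(a_1,b_1)\cdots(a_n,b_n)$ of columns. It has length $|\alpha|=n$, and it aligns $\tp(\alpha)=a_1\cdots a_n$ with $\bt(\alpha)=b_1\cdots b_n$. We put $\rate(\alpha)=\cost(\alpha)/|\alpha|$. The edit distance $\ed(u,v)$ is the least cost of an alignment of $u$ with $v$, and $\ned(u,v)$ is the least rate. Both are $0$ for $u=v=\lambda$.

\begin{defn}
For a relation $R\subseteq\Sigma^*\times\Sigma^*$ let
\begin{align*}
\ned(R)&=\inf\{\ned(u,v):(u,v)\in R\},\\
\ned_\infty(R)&=\lim_{n\to\infty}\ \inf\{\ned(u,v):(u,v)\in R,\ |u|+|v|\ge n\},
\end{align*}
where $\inf\emptyset=1$. For $R=K\times L$ we write $\ned(K,L)$ and $\ned_\infty(K,L)$.
\end{defn}

We call $\alpha$ an \emph{$R$-alignment} if $(\tp(\alpha),\bt(\alpha))\in R$, and a \emph{$(K,L)$-alignment} if this holds for $R=K\times L$. An alignment of $u$ with $v$ has length between $(|u|+|v|)/2$ and $|u|+|v|$. So for infinite $R$, the number $\ned_\infty(R)$ is the lower limit of the rates of $R$-alignments as their length tends to infinity.

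A \emph{transducer} is a nondeterministic finite automaton over $\Sigma\times\{\uparrow,\downarrow\}$ without $\lambda$-transitions. In a word $z$ over this alphabet, the \emph{top} positions, marked $\uparrow$, spell a word $\tp(z)$, and the \emph{bottom} positions, marked $\downarrow$, spell a word $\bt(z)$. The transducer defines the relation consisting of the pairs $(\tp(z),\bt(z))$ for all accepted $z$. The usual descriptions of rational relations can be brought into this form in polynomial time. In particular, this applies to the relation
\[
R_{g,h}=\{(g(w),h(w)):w\in\Delta^+\}
\]
of an instance $g,h\colon\Delta^*\to\Sigma^*$ of Post's correspondence problem.

\begin{rem}\label{rem:degenerate}
If $(\lambda,\lambda)\in R$, then $\ned(R)=0$, and this case is easy to detect. That pair has no influence on $\ned_\infty(R)$. All other pairs with an empty component have distance $1$ and influence neither quantity. We therefore assume that our context-free languages are nonempty and do not contain $\lambda$. After a polynomial-time conversion, all rules have the form $A\to BC$ or $A\to a$ (Chomsky normal form).
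\end{rem}

\section{Main results}

Throughout, $\eps$ is a rational number with $0<\eps\le1$. We begin with the bound on nearly optimal alignments.

\begin{thm}[context-free languages, upper bound]\label{thm:witness}
Let $K$ and $L$ be given by grammars in Chomsky normal form with at most $m$ nonterminals each. There is a $(K,L)$-alignment of length $\O(m^24^m/\eps^2)$ and rate at most $\ned(K,L)+\eps$. Hence $\ned(K,L)$ can be computed to within $\eps$ from the grammars and $\eps$.
\end{thm}

A short witness need not be extendable. For instance, adding one common word to $K$ and $L$ makes $\ned(K,L)$ zero and leaves $\ned_\infty(K,L)$ unchanged. The asymptotic distance therefore needs a separate argument.

\begin{thm}[asymptotic distance, upper bound]\label{thm:asymptotic}
Given context-free grammars for $K$ and $L$, and given $\eps$, one can compute $\ned_\infty(K,L)$ to within $\eps$.
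\end{thm}

For transducers we obtain polynomial running time at every fixed precision.

\begin{thm}[Post's problem and transducers, upper bound]\label{thm:ptas}
Given a transducer of size $m\ge2$ for a relation $R$, one can compute $\ned(R)$ and $\ned_\infty(R)$ to within $\eps$ in deterministic time $m^{\O(1/\eps)}$.
\end{thm}

The remaining three theorems mark the limits of these results.

\begin{thm}[length of witnesses, lower bound]\label{thm:length}
There are context-free languages $K,L\subseteq\{a,b\}^+$ with $\ned(K,L)=0$ such that every $(K,L)$-alignment of rate at most $\eps$ has length at least $1/(16\eps^2)$.
\end{thm}

In the \emph{gap problem}, the input is a description of $R$ together with rationals $\theta\ge0$ and $\eps$ in binary. One must accept if $\ned(R)\le\theta$ and reject if $\ned(R)>\theta+\eps$.

\begin{thm}[complexity, lower bound]\label{thm:hard}
Both for instances of Post's problem and for pairs of linear context-free grammars, the following hold.
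\begin{itemize}
\item It is undecidable whether $\ned$ is zero, and also whether $\ned_\infty$ is zero.
\item The gap problem is $\NEXP$-hard, even for $\theta=0$.
\end{itemize}
For pairs of context-free grammars, the gap problem is $\NEXP$-complete.
\end{thm}

In particular, the running time in Theorem~\ref{thm:ptas} cannot be made polynomial in both $m$ and $1/\eps$ unless $\mathsf{EXP}=\NEXP$.

\begin{thm}[indexed languages, lower bound]\label{thm:indexed}
Fix $\eps<1/2$. No algorithm computes $\ned(K,a^+)$ to within $\eps$ from an indexed grammar for $K\subseteq\{a,b\}^+$.
\end{thm}

Sections~\ref{sec:repair} and~\ref{sec:background} collect the tools. The three upper bounds are proved in Section~\ref{sec:upper}, and the three lower bounds in Section~\ref{sec:lower}.

\section{Repairing parse trees}\label{sec:repair}

Fix a grammar $G$ in Chomsky normal form with at most $m$ nonterminals, and put $c=m2^m$. We regard a parse tree as a full binary tree whose nodes are labelled by nonterminals. A leaf labelled $A$ also carries a letter $a$ such that $A\to a$ is a rule. Thus the leaves are the positions of the derived word.

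\begin{lem}\label{lem:context}
Suppose that $A\Rightarrow^*x_0B_1x_1\cdots B_kx_k$, where the $B_i$ are nonterminals and the $x_i$ are terminal words. Then $A\Rightarrow^*y_0B_1y_1\cdots B_ky_k$ for terminal words $y_i$ of total length at most $c\cdot\max\{1,2k-1\}$.
\end{lem}

\begin{proof}
For $k=0$, a smallest parse tree with root $A$ repeats no nonterminal on any branch. It therefore has at most $2^m$ leaves.

For $k=1$, consider the path from $A$ to $B_1$ in the derivation tree. Shorten it until no nonterminal repeats on it. At most $m$ subtrees hang off the remaining path, and each can be replaced by one with at most $2^m$ leaves.

For $k\ge2$, let $C\to DE$ be the rule applied at the lowest common ancestor of $B_1,\dots,B_k$. For some $1\le j<k$, the nodes $B_1,\dots,B_j$ lie in the subtree of $D$ and the others in the subtree of $E$. Apply induction to the derivation from $A$ down to $C$, and to the derivations from $D$ and from $E$. The total length is at most $c+(2j-1)c+(2(k-j)-1)c=(2k-1)c$.
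\end{proof}

We can now discard an arbitrary portion of a parse tree. The cost depends only on the number of edges that we cut.

\begin{lem}[Repair]\label{lem:repair}
Let $T$ be a parse tree of a word in $L(G)$. Let $S$ be a set of nodes of $T$, and let $b$ be the number of edges with exactly one end in $S$. The word spelled by the leaves in $S$ can be turned into a word of $L(G)$ by inserting at most $(2b+1)c$ letters.
\end{lem}

\begin{proof}
If $S=\emptyset$, insert a shortest word of $L(G)$. Otherwise, each connected component $D$ of $T-S$ is incident with $b_D\ge1$ of the $b$ edges, and $\sum_Db_D=b$. Let $A$ label the topmost node of $D$. Let $B_1,\dots,B_k$ label, from left to right, the nodes of $S$ whose parent is in $D$. Then $k\le b_D$, and $D$ describes a derivation $A\Rightarrow^*x_0B_1x_1\cdots B_kx_k$. By Lemma~\ref{lem:context} we can replace it by one with at most $2b_Dc$ terminal letters. After doing so for every $D$, we have a derivation from the start symbol in which the leaves in $S$ appear in their original order, together with at most $2bc$ other letters.
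\end{proof}

\section{Background on planar graphs and linear orders}\label{sec:background}

\subparagraph*{Separators.}
We use the planar separator theorem in the following iterated form.

\begin{lem}[Lipton and Tarjan~\cite{LT80}]\label{lem:separator}
There is an absolute integer constant $\kappa\ge1$ such that for every $r\ge1$, every planar graph with $n$ vertices has a set of at most $\kappa n/\sqrt r$ vertices whose removal leaves only components with at most $r$ vertices.
\end{lem}

\subparagraph*{Interleavings.}
Disjoint subsets of a linear order can be interleaved in many ways. The next lemma, a standard application of Ramsey's theorem, extracts a subfamily that is interleaved in a regular way. We identify an interval $J=\{p,\dots,q\}$ of integers with the word $p\,(p+1)\cdots q$.

\begin{lem}\label{lem:ramsey}
For all $\ell\ge1$ and $N>\ell$ there is a number $M$ with the following property. Among any $M$ pairwise disjoint $\ell$-element subsets of a linear order, one can choose $N$ sets and a partition of $\{1,\dots,\ell\}$ into intervals $J_1<\dots<J_k$ such that the following holds. If every element of a chosen set is labelled by its rank in that set, then the union of the chosen sets, read in increasing order, spells $J_1^N\cdots J_k^N$.
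\end{lem}

\begin{proof}
Number the sets, and let $x_i^s$ be the $s$-th smallest element of the $i$-th set. Colour a pair $i<j$ by $\{(s,t):x_i^s<x_j^t\}$. For large $M$, Ramsey's theorem yields $N$ sets all of whose pairs have the same colour. Renumber them $1,\dots,N$, keeping their order. Now an inequality between $x_i^s$ and $x_j^t$ that holds for one pair $i<j$ holds for all pairs $i<j$.

Cut $\{1,\dots,\ell\}$ between $s$ and $s+1$ whenever $x_i^s<x_j^{s+1}$ for all $i,j$. Let $J_1<\dots<J_k$ be the resulting intervals. All elements with labels in an earlier interval precede all elements with labels in a later one. It remains to consider a single interval $J=\{p,\dots,q\}$ with $p<q$.

For $p\le s<q$ there are $i\ne j$ with $x_i^{s+1}<x_j^s$. If $i<j$, call $s$ \emph{ascending}. In this case
\[
x_i^s<x_i^{s+1}<x_j^s<x_j^{s+1}\qquad\text{for all } i<j,
\]
so both sequences $(x_i^s)_i$ and $(x_i^{s+1})_i$ increase. If $i>j$, call $s$ \emph{descending}; then both sequences decrease. Consecutive values of $s$ share a sequence, so they are all ascending or all descending. By symmetry, assume the former. Then $x_1^q<x_2^{q-1}<\dots<x_{1+q-p}^p$, and hence $x_i^q<x_j^p$ for all $i<j$. Thus the elements with labels in $J$ spell $J^N$.
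\end{proof}

\section{Upper bounds}\label{sec:upper}

We first develop the construction shared by Theorems~\ref{thm:witness} and~\ref{thm:asymptotic}. Fix grammars for $K$ and $L$ as in Remark~\ref{rem:degenerate}, each with at most $m$ nonterminals, and put
\[
c=m2^m,\qquad r=\lceil(384\kappa c/\eps)^2\rceil .
\]

\subparagraph*{Diagrams.}
Let $\alpha$ be a $(K,L)$-alignment. Choose parse trees of $\tp(\alpha)$ and of $\bt(\alpha)$. The \emph{diagram} of $\alpha$ is the graph obtained from the two trees by identifying each leaf with the column that contains its letter, and then joining consecutive columns by an edge. It is connected, has at most $3|\alpha|$ vertices, and has maximum degree at most $4$. It is planar, since we can place the columns on a line and draw one tree on each side.

For a set $S$ of vertices, let $\partial S$ be the number of edges with exactly one end in $S$. Let $\alpha_S$ be the possibly empty subsequence of $\alpha$ formed by the columns in $S$. Define
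\[
\price(S)=\cost(\alpha_S)+4c\cdot\partial S .
\]
For disjoint sets we have $\price(S\cup S')\le\price(S)+\price(S')$.

\begin{lem}\label{lem:complete}
For every nonempty set $S$ of vertices, one can insert indels into $\alpha_S$ so as to obtain a $(K,L)$-alignment of cost at most $\price(S)$.
\end{lem}

\begin{proof}
If $S$ contains all vertices, then $\alpha_S=\alpha$. Otherwise $\partial S\ge1$. Suppose that $b_1$ edges of the first tree and $b_2$ edges of the second leave $S$. Then $b_1+b_2\le\partial S$. By Lemma~\ref{lem:repair}, we can extend the top word of $\alpha_S$ to a word of $K$, and its bottom word to a word of $L$, with a total of at most $(2b_1+2b_2+2)c\le4c\cdot\partial S$ new letters. Give each new letter an indel of its own. The resulting sequence is nonempty because $\lambda\notin K$.
\end{proof}

\subparagraph*{Cheap parts.}
A set $S$ of vertices is \emph{$\theta$-cheap} if $\alpha_S$ is nonempty and $\price(S)\le\theta|\alpha_S|$.

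\begin{lem}\label{lem:cheap}
Let $\theta\le2$, and let $\alpha$ be a $(K,L)$-alignment of rate at most $\theta-\eps/2$. Its diagram has at least $\eps|\alpha|/(8r)$ pairwise disjoint $\theta$-cheap sets of size at most $r$.
\end{lem}

\begin{proof}
Lemma~\ref{lem:separator} gives a separator $X$ with $|X|\le3\kappa|\alpha|/\sqrt r$. Partition the vertices into the remaining components and the singletons $\{x\}$ for $x\in X$. Every part has size at most $r$. At most $4|X|$ edges join different parts, so the sum of $\partial S$ over all parts $S$ is at most $24\kappa|\alpha|/\sqrt r$. By the choice of $r$,
\[
\sum_S\price(S)\le\cost(\alpha)+\frac{96\kappa c}{\sqrt r}\,|\alpha|\le\Big(\theta-\frac\eps4\Big)|\alpha| .
\]
Suppose that the $\theta$-cheap parts contain $x$ columns in total. The other parts contribute at least $\theta(|\alpha|-x)$ to the sum. Hence $x\ge\eps|\alpha|/(4\theta)\ge\eps|\alpha|/8$. Each part contains at most $r$ columns, and the lemma follows.
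\end{proof}

\subsection{Short witnesses}

\begin{proof}[Proof of Theorem~\ref{thm:witness}]
Let $\theta=\ned(K,L)+\eps\le2$, and choose a $(K,L)$-alignment $\alpha$ of rate at most $\theta-\eps/2$. By Lemma~\ref{lem:cheap}, its diagram has a $\theta$-cheap set $S$ of size at most $r$. Lemma~\ref{lem:complete} extends $\alpha_S$ to a $(K,L)$-alignment $\gamma$ with $\cost(\gamma)\le\theta|\alpha_S|$. Every inserted column has cost $1$, so
\[
|\alpha_S|\le|\gamma|\le(1+\theta)|\alpha_S|\le3r .
\]
Thus $\rate(\gamma)\le\theta$ and $|\gamma|=\O(m^24^m/\eps^2)$. The algorithm enumerates all alignments of length at most $3r$, tests the two words for membership in $K$ and $L$, and returns the least rate of a $(K,L)$-alignment among them.
\end{proof}

\subsection{The asymptotic distance}

A \emph{pattern} is a tuple $\pi=(\beta_1,\dots,\beta_k)$ of alignments, where $k\ge1$. Its length $|\pi|$ and its cost $\cost(\pi)$ are those of $\beta_1\cdots\beta_k$. We write $\pi[N]=\beta_1^N\cdots\beta_k^N$.

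\begin{defn}
A pattern $\pi$ is \emph{$\theta$-feasible} if, for infinitely many $N$, one can insert indels into $\pi[N]$ so as to obtain a $(K,L)$-alignment of cost at most $\theta N|\pi|$.
\end{defn}

Such an alignment has length at least $N|\pi|$. So if a $\theta$-feasible pattern exists, then $\ned_\infty(K,L)\le\theta$. We prove an approximate converse in which the pattern has bounded length.

\begin{prop}\label{prop:pattern}
Suppose that $K\times L$ is infinite, and let $\theta=\ned_\infty(K,L)+\eps$. Then there is a $\theta$-feasible pattern of length at most $r$.
\end{prop}

\begin{proof}
Fix $N>r$. There are arbitrarily long $(K,L)$-alignments $\alpha$ of rate at most $\theta-\eps/2$. By Lemma~\ref{lem:cheap}, their diagrams have arbitrarily many pairwise disjoint $\theta$-cheap sets $S$ of size at most $r$. There are only finitely many possibilities for $\alpha_S$. So, for a sufficiently long $\alpha$, some sequence $\beta$ equals $\alpha_S$ for so many of these sets that Lemma~\ref{lem:ramsey} applies to their sets of columns, with $\ell=|\beta|$.

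Let $U$ be the union of the $N$ cheap sets chosen by that lemma. The intervals $J_1,\dots,J_k$ induce a factorization $\beta=\beta_1\cdots\beta_k$, and the pattern $\pi=(\beta_1,\dots,\beta_k)$ satisfies $\alpha_U=\pi[N]$. By subadditivity, $\price(U)\le\theta N|\pi|$. Lemma~\ref{lem:complete} now extends $\pi[N]$ to a $(K,L)$-alignment of cost at most $\theta N|\pi|$.

We have found such a pattern of length at most $r$ for every $N>r$. As there are finitely many patterns of this length, one of them serves infinitely many $N$.
\end{proof}

The Ramsey bound will play no role in the algorithm, because feasibility can be tested directly. We use two classical facts. The Parikh image of a context-free language is effectively semilinear~\cite{Parikh66}. Semilinear sets are effectively definable in Presburger arithmetic, which is decidable (see~\cite{GS66}).

\begin{lem}\label{lem:decide}
Given the grammars, a pattern $\pi$ and a rational $\theta$, one can decide whether $\pi$ is $\theta$-feasible.
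\end{lem}

\begin{proof}
Let $\pi=(\beta_1,\dots,\beta_k)$ and $y_i=\tp(\beta_i)$. Let $E_K$ be the set of tuples $(e,N_1,\dots,N_k)$ such that $y_1^{N_1}\cdots y_k^{N_k}$ can be turned into a word of $K$ by inserting exactly $e$ letters.

Consider the following nondeterministic finite transducer. It skips some input letters and outputs $z_0$ for each of them. It factors the remaining letters according to $y_1^*\cdots y_k^*$ and outputs $z_i$ for each copy of $y_i$. If $y_i=\lambda$, it may output any number of letters $z_i$. The image of $K$ under this transducer is effectively context-free, and its Parikh image is $E_K$. So $E_K$ is effectively semilinear. Define $E_L$ in the same way from $L$ and the words $\bt(\beta_i)$.

Insertions into the top word and into the bottom word are independent, and each costs $1$. Therefore $\pi$ is $\theta$-feasible if and only if for every $N_0$ there are $N\ge N_0$, $e$ and $e'$ with
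\[
(e,N,\dots,N)\in E_K,\quad(e',N,\dots,N)\in E_L,\quad N\cdot\cost(\pi)+e+e'\le\theta|\pi|N .
\]
After clearing the denominator of $\theta$, this is a sentence of Presburger arithmetic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asymptotic}]
If both languages are finite, which is decidable, return $1$. Otherwise use Lemma~\ref{lem:decide} to find the least $\theta\in\{0,\eps,2\eps,\dots\}$ for which some pattern of length at most $r$ is $\theta$-feasible. Feasibility is monotone in $\theta$. By Proposition~\ref{prop:pattern} the search terminates, and
\[
\ned_\infty(K,L)\le\theta\le\ned_\infty(K,L)+2\eps .
\]
Return $\theta-\eps$.
\end{proof}

\subsection{A polynomial-time scheme for transducers}

The enumeration of short witnesses takes too long even for fixed $\eps$, since the cost of a repair grows with the input. For a transducer $\mathcal A$ we avoid repairs altogether. We keep the run intact and give up a few columns of the alignment.

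A \emph{linking} of a word $z$ over $\Sigma\times\{\uparrow,\downarrow\}$ is a set of disjoint pairs of positions, called \emph{links}. Each link consists of a top and a bottom position. The set must be \emph{monotone}: sorting the links by their top positions and by their bottom positions gives the same order. The \emph{length} of the linking is the number of links plus the number of unlinked positions. Its \emph{cost} is the number of links between different letters of $\Sigma$ plus the number of unlinked positions. For nonempty $z$, the linkings of $z$ and the alignments of $\tp(z)$ with $\bt(z)$ realize the same pairs of cost and length; unlinked positions correspond to indels.

\begin{defn}
A word with a linking is a \emph{forward $k$-strip} if it has a factorization $z_1\cdots z_k$, with possibly empty factors, such that each link joins a top position of some $z_i$ to a bottom position of $z_{i+1}$. \emph{Backward $k$-strips} are defined by exchanging top and bottom. A linking is \emph{$k$-simple} if the word is a concatenation of $k$-strips with no links between different strips.
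\end{defn}

\begin{lem}\label{lem:simple}
Every linking of length $\ell$ can be made $k$-simple by removing at most $\ell/k$ links.
\end{lem}

\begin{proof}
Write links as $(p,q)$ with $p<q$. A link is \emph{forward} if $p$ is a top position, and \emph{backward} otherwise. Consider two overlapping links $(p,q)$ and $(p',q')$, that is, $p<p'<q$. If their directions were different, then $p<q'$ would be their ends of one kind, and $q>p'$ their ends of the other kind, contrary to monotonicity. So they have the same direction, and monotonicity gives $q<q'$.

Cut the word between any two consecutive positions that no link spans. Within each resulting piece, any two links are connected by a chain of overlapping links, so they have the same direction. Factor the piece greedily into blocks $B_1,B_2,\dots$, where each block is the longest prefix of the remainder that does not contain both ends of a link.

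We claim that every link $(p,q)$ joins consecutive blocks. Otherwise $p$ lies in some $B_i$ and $q$ lies beyond $B_{i+1}$. By the maximality of $B_{i+1}$, the first position $q'$ of $B_{i+2}$ is linked to a position $p'$ of $B_{i+1}$. Then $p<p'<q'\le q$, which contradicts the first paragraph.

For a residue $s$ modulo $k$, consider the links between $B_i$ and $B_{i+1}$ with $i\equiv s\pmod k$. For some $s$ they form at most a $1/k$-fraction of the links in the piece. Removing them splits the piece into $k$-strips. We do this in every piece.
\end{proof}

Removing a link increases the length by $1$ and the cost by at most $2$. Thus Lemma~\ref{lem:simple} increases the rate by at most $2/k$ and does not decrease the length.

We now build a directed graph $H_k$ that generates the $k$ factors of a strip in parallel. Its vertices are the states of $\mathcal A$ and all tuples $(\sigma;q_0,\dots,q_k;p_1,\dots,p_k)$, where $\sigma$ is a direction and the other entries are states. Every edge has a cost and a length. There are three kinds of edges.
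\begin{itemize}
\item Edges of cost and length $0$ lead from $q_0$ to $(\sigma;q_0,\dots,q_k;q_0,\dots,q_{k-1})$, and from $(\sigma;q_0,\dots,q_k;q_1,\dots,q_k)$ to $q_k$.
\item In a \emph{single move}, one entry $p_i$ follows a transition of $\mathcal A$. The cost and the length are $1$.
\item In a \emph{joint move}, $p_i$ follows a transition labelled $(a,\uparrow)$ and $p_{i+1}$ follows one labelled $(b,\downarrow)$. The arrows are exchanged if $\sigma$ is backward. The length is $1$. The cost is $0$ if $a=b$, and $1$ otherwise.
\end{itemize}
The graph has size $m^{\O(k)}$. A walk is \emph{accepting} if it leads from an initial state of $\mathcal A$ to a final state. Costs and lengths are added along a walk.

\begin{lem}\label{lem:graph}
The accepting walks of $H_k$ realize the same pairs of cost and length as the $k$-simple linkings of words accepted by $\mathcal A$.
\end{lem}

\begin{proof}
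It suffices to compare single strips with walks from a state $q_0$ to a state $q_k$ whose inner vertices are tuples. During such a walk, the entry $p_i$ reads a word $z_i$ on a run from $q_{i-1}$ to $q_i$. The joint moves define links in $z_1\cdots z_k$. Links with the same index $i$ are ordered by time at both ends, and links with different indices are ordered by their indices at both ends. So we obtain a $k$-strip of the same cost and length.

Conversely, take a $k$-strip $z_1\cdots z_k$ and a run on it. Regard each link and each unlinked position as a move. We must order the moves so that, for every $i$, those touching $z_i$ occur from left to right. This is trivial for $z_1$. Suppose that the moves touching $z_1\cdots z_i$ have been ordered. Those that also touch $z_{i+1}$ are the links between $z_i$ and $z_{i+1}$, and by monotonicity they are already in the order of $z_{i+1}$. The other moves touching $z_{i+1}$ do not touch $z_1\cdots z_i$, so we can insert them wherever the order of $z_{i+1}$ requires. The final order describes the desired walk.
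\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ptas}]
Let $k=\lceil3/\eps\rceil$. Construct $H_k$ and delete all vertices that lie on no accepting walk. For $\theta\in\{0,1/k,2/k,\dots\}$, let the weight of an edge be its cost minus $\theta$ times its length. The Bellman--Ford algorithm decides in polynomial time whether there is an accepting walk of negative weight, and whether there is a cycle of negative weight.

For $\ned(R)$ we may assume that $R\ne\emptyset$ and $(\lambda,\lambda)\notin R$. By Lemma~\ref{lem:graph}, an accepting walk of negative weight yields an $R$-alignment of rate below $\theta$. By Lemmas~\ref{lem:simple} and~\ref{lem:graph}, such a walk exists whenever $\theta>\ned(R)+2/k$. So the least $\theta$ that admits such a walk lies between $\ned(R)$ and $\ned(R)+3/k$.

For $\ned_\infty(R)$ we may assume that $R$ is infinite, as this just means that $\mathcal A$ accepts infinitely many words. A negative cycle has positive length. Repeating it gives arbitrarily long accepting walks of negative weight, so $\ned_\infty(R)\le\theta$. Conversely, if $\theta>\ned_\infty(R)+2/k$, then by the two lemmas the weights of accepting walks are unbounded below, and there must be a negative cycle. So the least $\theta$ that admits a negative cycle lies between $\ned_\infty(R)$ and $\ned_\infty(R)+3/k$.

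In both cases we try $\O(k)$ values of $\theta$, and the total time is $m^{\O(1/\eps)}$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

\subsection{Length of witnesses}

\begin{proof}[Proof of Theorem~\ref{thm:length}]
Let $K=\{a^ib^{i+1}:i\ge1\}^+$ and $L=\{b^ia^{i+1}:i\ge1\}^+$. The words
\[
ab^2a^3\cdots b^{2k}\in K\qquad\text{and}\qquad b^2a^3\cdots b^{2k}a^{2k+1}\in L
\]
have length at least $2k^2$ and edit distance at most $2k+2$. Hence $\ned(K,L)=0$.

Let $\alpha$ be an alignment of cost $d$ of a word $u\in K$ with a word $v\in L$. Suppose that $u$ consists of $k$ factors $a^ib^{i+1}$ and $v$ of $\ell$ factors $b^ia^{i+1}$. The \emph{height} of a word is its number of $a$'s minus its number of $b$'s. For every prefix of $\alpha$, the heights of its top and bottom words differ by at most $2d$. Since $u$ has height $-k$ and $v$ has height $\ell$, we get $k+\ell\le2d$.

Every prefix of $u$ has height at least $-k$, and every prefix of $v$ has height at most $\ell$. So the heights of the prefixes of $u$ lie in $[-k,\ell+2d]$, an interval of length at most $4d$. Every factor $a^ib^{i+1}$ of $u$ therefore has $i\le4d$. It follows that
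\[
|\alpha|\le|u|+d\le(2d-1)(8d+1)+d\le16d^2 .
\]
If $d\le\eps|\alpha|$, this gives $|\alpha|\ge1/(16\eps^2)$.
\end{proof}

\subsection{Hardness of exact and high-precision computation}

We reduce from tiling problems. A \emph{tile} $t$ has four colours $W(t)$, $S(t)$, $N(t)$ and $E(t)$ on its west, south, north and east sides. In a \emph{tiling} by a finite tile set $T$, adjacent tiles agree on their common side. We may assume that the west and east colours come from one set, and the south and north colours from a disjoint set. The colours, together with the tiles, form our alphabet. Define morphisms on $T^*$ by
\[
g(t)=W(t)S(t),\qquad h(t)=N(t)E(t).
\]

\begin{lem}\label{lem:tiles}
Let $s\ge1$.
\begin{enumerate}
\item If $T$ tiles the $s\times s$ square, then $\ed(g(w),h(w))\le4s$ for some $w\in T^+$ of length $s^2$.
\item Otherwise, $\ed(g(w),h(w))\ge|w|/(3s^2)$ for all $w\in T^+$.
\end{enumerate}
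\end{lem}

\begin{proof}
For the first statement, let $w$ list the tiles in the cells $(x,y)$ by increasing $x+y$, and for equal sums by increasing $x$. Delete from $g(w)$ the $2s$ colours on the west and south borders of the square. Delete from $h(w)$ the $2s$ colours on the north and east borders. The inner sides of the square form staircases between consecutive antidiagonals. Both remaining words list the colours of these staircases in order, each from northwest to southeast, so they are equal.

For the second statement, let $w=t_1\cdots t_n$, and write $W_i,S_i,N_i,E_i$ for the letter occurrences contributed by $t_i$. Take an alignment of $g(w)$ with $h(w)$ of cost $d$. The two words start with different letters, so $d\ge1$. Put $\north(i)=j$ if $N_i$ and $S_j$ form a match, and $\east(i)=j$ if $E_i$ and $W_j$ form a match. These are partial injections on $\{1,\dots,n\}$.

Call $i$ \emph{clean} if $i<n$ and $N_i,E_i,N_{i+1}$ lie in three consecutive columns that are all matches. A column that is not a match spoils at most two indices. So at most $2d+1\le3d$ indices are not clean. If $i$ is clean, the top letters of its three columns are consecutive in $g(w)$, and the first is a south colour. They are therefore $S_j,W_{j+1},S_{j+1}$ for some $j$, and
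\[
\east(i)=\north(i)+1=\north(i+1).
\]
Consequently, if both $i$ and $\north(i)$ are clean, then
\begin{equation}\label{eq:commute}
\east(\north(i))=\north(\north(i)+1)=\north(\east(i)).
\end{equation}

Suppose that $n>3ds^2$. Each of the $s^2$ partial injections $\east^x\circ\north^y$ with $0\le x,y<s$ sends at most $3d$ indices to an index that is not clean. Choose $i$ that none of them sends to such an index. Both maps are defined on clean indices, so by induction all indices $p(x,y)=\east^x(\north^y(i))$ with $0\le x,y<s$ are defined and clean. Induction on $x$, using~\eqref{eq:commute}, shows that $\north(p(x,y))=p(x,y+1)$ for $y<s-1$. Placing $t_{p(x,y)}$ in cell $(x,y)$ thus tiles the square, a contradiction. Hence $d\ge n/(3s^2)$.
\end{proof}

Write $\overleftarrow w$ for the reversal of $w$, and define the linear context-free languages
\[
K_T=\{\overleftarrow w\,g(w):w\in T^+\},\qquad L_T=\{\overleftarrow w\,h(w):w\in T^+\}.
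\]

\begin{cor}\label{cor:tiles}
Let $R$ be either $R_{g,h}$ or $K_T\times L_T$. If $T$ tiles the plane, then $\ned(R)=\ned_\infty(R)=0$. If $T$ does not tile the $s\times s$ square, then $\ned_\infty(R)\ge\ned(R)\ge1/(28s^2)$.
\end{cor}

\begin{proof}
The first claim follows from Lemma~\ref{lem:tiles}(1) by letting $s$ grow. For the second, an alignment of $g(w)$ with $h(w)$ has length at most $4|w|$, so $\ned(R_{g,h})\ge1/(12s^2)$.

Now take an alignment of $\overleftarrow w\,g(w)$ with $\overleftarrow v\,h(v)$ of cost $d$. Erasing all colours shows $\ed(w,v)\le d$, and hence $\ed(h(w),h(v))\le2d$. Erasing all tiles shows $\ed(g(w),h(v))\le d$. So $\ed(g(w),h(w))\le3d$, and Lemma~\ref{lem:tiles}(2) gives $|w|\le9s^2d$. The alignment has length at most $3|w|+d\le28s^2d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
By compactness, a tile set tiles the plane if and only if it tiles every square. This property is undecidable~\cite{Berger66}, so Corollary~\ref{cor:tiles} proves the first item.

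For the second item we use the following $\NEXP$-complete problem~\cite{Furer84,vEB97}: given a tile set $T$, a tile $t_0\in T$ and $n\ge1$ in unary, is there a tiling of the $2^n\times2^n$ square with $t_0$ in the southwest corner? We remove the corner condition by the usual binary counters. The new tile set $T'$ has polynomial size and consists of three layers.

A tile of the first layer has a position $j\in\{0,\dots,n-1\}$, a bit $x$, a carry bit $y$ and a flag bit $f$. We require $y=1$ if $j=0$, and $f=x\wedge y$ if $j=n-1$. Its south colour is $(j,x)$ and its north colour is $(j,x\oplus y)$. Its west colour is $(j,y,f)$. Its east colour is $(j+1,x\wedge y,f)$ if $j<n-1$, and $(0,1,f)$ otherwise. Every tiled square of side at least $2n$ contains $n$ consecutive columns of cells with positions $0,\dots,n-1$. They hold a counter that increases by one modulo $2^n$ from each row to the next. Hence the rows with $f=1$, which we call \emph{flagged}, occur with period exactly $2^n$.

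The second layer is the transpose of the first, and flags columns of cells in the same way. The third layer holds a tile of $T$, which must be $t_0$ if both flags are set. In this layer the south colour may be changed arbitrarily in a flagged row, and the west colour may be changed arbitrarily in a flagged column.

If the given instance has a solution, repeating it periodically yields a tiling of the plane by $T'$. Conversely, let $s=2^{n+1}$. Every tiling of the $s\times s$ square by $T'$ contains a $2^n\times2^n$ block that starts at a flagged row and a flagged column, and the third layer of this block is a solution. By Corollary~\ref{cor:tiles}, we have a polynomial-time reduction to the gap problem with $\theta=0$ and $\eps=1/(29s^2)$.

Finally, the gap problem for grammars is in $\NEXP$ by Theorem~\ref{thm:witness}. Guess an alignment of at most exponential length, parse its two words, and check that its rate is at most $\theta+\eps$.
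\end{proof}

\subsection{Indexed languages}

The \emph{value} of a probabilistic finite automaton is the supremum of its acceptance probabilities over all input words. For every fixed $0<\eta<1/2$, no algorithm distinguishes automata of value at least $1-\eta$ from automata of value at most $\eta$. This holds for automata with rational probabilities and one initial state. It is a theorem of Condon and Lipton~\cite{CL89}; see also~\cite{MHC03}.

\begin{proof}[Proof of Theorem~\ref{thm:indexed}]
Take such an automaton with initial state $q_0$, and let $D$ be a common denominator of its probabilities. For a state $q$ and an input letter $\sigma$, choose a word $\varphi_\sigma(q)$ of $D$ states in which every state occurs with frequency equal to the probability of reaching it from $q$ on $\sigma$.

Our indexed grammar first pushes an arbitrary input word $x$ onto the index stack, above a bottom marker and with the first letter on top. It then switches to the nonterminal $q_0$. A nonterminal $q$ with top index $\sigma$ pops $\sigma$ and is rewritten to $\varphi_\sigma(q)$, every symbol of which inherits the remaining stack. At the bottom marker, $q$ is rewritten to $a$ if it is accepting, and to $b$ otherwise. In the word $u_x$ derived from $x$, the frequency of $a$ is the acceptance probability of $x$.

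Suppose that $u_x$ contains $k$ letters $b$. An alignment of $u_x$ with a word of $a^+$ that has $e$ columns $(\lambda,a)$ has rate at least $(k+e)/(|u_x|+e)\ge k/|u_x|$. Substituting every $b$ attains $k/|u_x|$. So for the generated language $K$, the number $\ned(K,a^+)$ equals one minus the value of the automaton. An approximation with error $\eps<1/2$ would contradict the theorem above for any $\eta<1/2-\eps$.
\end{proof}

\section{Further research}

The normalized edit distance between two context-free languages turned out to be a computable real number, uniformly in the grammars. Our methods leave the following questions open.
\begin{itemize}
\item Can one approximate how close \emph{three} context-free languages come to a common word? Three stacks can already describe expanders~\cite{DSW16}, so small separators are no longer available.
\item Does Theorem~\ref{thm:witness} have an analogue for the Hamming distance? Our repairs change the lengths of the two words independently.
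\item Can the worst-case distances of~\cite{BPR14,FM26} be approximated for arbitrary context-free languages?
\item Can the running time in Theorem~\ref{thm:ptas} be improved to $f(\eps)\cdot m^{\O(1)}$ for some function $f$?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{AKNS00} N.~Alon, M.~Krivelevich, I.~Newman and M.~Szegedy. Regular languages are testable with a constant number of queries. \emph{SIAM J. Comput.} 30(6), 2001.

\bibitem{Baker94} B.~S. Baker. Approximation algorithms for NP-complete problems on planar graphs. \emph{J. ACM} 41(1), 1994.

\bibitem{BPS61} Y.~Bar-Hillel, M.~Perles and E.~Shamir. On formal properties of simple phrase structure grammars. \emph{Z. Phonetik Sprachwiss. Kommunikationsforsch.} 14, 1961.

\bibitem{BPR14} M.~Benedikt, G.~Puppis and C.~Riveros. The per-character cost of repairing word languages. \emph{Theoret. Comput. Sci.} 539, 2014.

\bibitem{Berger66} R.~Berger. The undecidability of the domino problem. \emph{Mem. Amer. Math. Soc.} 66, 1966.

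\bibitem{CHIO17} K.~Chatterjee, T.~A. Henzinger, R.~Ibsen-Jensen and J.~Otop. Edit distance for pushdown automata. \emph{Log. Methods Comput. Sci.} 13(3), 2017.

\bibitem{CL89} A.~Condon and R.~J. Lipton. On the complexity of space bounded interactive proofs. In \emph{FOCS}, 1989.

\bibitem{DSW16} V.~Dujmovi\'c, A.~Sidiropoulos and D.~R. Wood. Layouts of expander graphs. \emph{Chicago J. Theoret. Comput. Sci.}, 2016.

\bibitem{vEB97} P.~van Emde Boas. The convenience of tilings. In \emph{Complexity, Logic, and Recursion Theory}, Marcel Dekker, 1997.

\bibitem{FMRST20} E.~Filiot, N.~Mazzocchi, J.-F. Raskin, S.~Sankaranarayanan and A.~Trivedi. Weighted transducers for robustness verification. In \emph{CONCUR}, 2020.

\bibitem{FMR10} E.~Fischer, F.~Magniez and M.~de Rougemont. Approximate satisfiability and equivalence. \emph{SIAM J. Comput.} 39(6), 2010.

\bibitem{FGW23} D.~Fisman, J.~Grogin and G.~Weiss. A normalized edit distance on infinite words. In \emph{CSL}, LIPIcs 252, 2023.

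\bibitem{FM26} D.~Fisman and G.~Meirom. Asymptotic Hausdorff and language similarity. In \emph{ICALP}, LIPIcs 374, 2026. arXiv:2605.09668.

\bibitem{Furer84} M.~F\"urer. The computational complexity of the unconstrained limited domino problem (with implications for logical decision problems). In \emph{Logic and Machines}, LNCS 171, 1984.

\bibitem{GS66} S.~Ginsburg and E.~H. Spanier. Semigroups, Presburger formulas, and languages. \emph{Pacific J. Math.} 16(2), 1966.

\bibitem{HKS13} Y.-S. Han, S.-K. Ko and K.~Salomaa. The edit-distance between a regular language and a context-free language. \emph{Int. J. Found. Comput. Sci.} 24(7), 2013.

\bibitem{HR92} L.~S. Heath and A.~L. Rosenberg. Laying out graphs using queues. \emph{SIAM J. Comput.} 21(5), 1992.

\bibitem{Li88} M.~Li. Simulating two pushdown stores by one tape in $O(n^{1.5}\sqrt{\log n})$ time. \emph{J. Comput. System Sci.} 37(1), 1988.

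\bibitem{LT80} R.~J. Lipton and R.~E. Tarjan. Applications of a planar separator theorem. \emph{SIAM J. Comput.} 9(3), 1980.

\bibitem{MHC03} O.~Madani, S.~Hanks and A.~Condon. On the undecidability of probabilistic planning and related stochastic optimization problems. \emph{Artificial Intelligence} 147, 2003.

\bibitem{MR07} F.~Magniez and M.~de Rougemont. Property testing of regular tree languages. \emph{Algorithmica} 49(2), 2007.

\bibitem{MV93} A.~Marzal and E.~Vidal. Computation of normalized edit distance and applications. \emph{IEEE Trans. Pattern Anal. Mach. Intell.} 15(9), 1993.

\bibitem{Mohri03} M.~Mohri. Edit-distance of weighted automata: general definitions and algorithms. \emph{Int. J. Found. Comput. Sci.} 14(6), 2003.

\bibitem{Parikh66} R.~J. Parikh. On context-free languages. \emph{J. ACM} 13(4), 1966.

\bibitem{Post46} E.~L. Post. A variant of a recursively unsolvable problem. \emph{Bull. Amer. Math. Soc.} 52, 1946.

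\end{thebibliography}

\end{document}
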